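\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\td}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Orlik--Solomon model for arbitrary singularities}
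\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dupont's Orlik--Solomon model from hypersurface arrangements to arbitrary closed subvarieties of a smooth projective variety of dimension $d$. The model is built from the intersection cohomology of the strata and computes the rational homotopy type of the complement. It is a $C_\infty$-algebra with no higher operations of arity greater than $d/2+1$, and it is functorial up to homotopy. We prove that this is optimal in every dimension, already for hypersurfaces. In particular, the model can be made into a differential graded algebra for all pairs of dimension $d$ if and only if $d\leq 3$. For hypersurfaces we show how to obtain the operations without resolving singularities, and for isolated singularities we give an explicit differential graded algebra.
\end{abstract}

\maketitle

\section{Introduction}

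Let $X$ be a connected smooth complex projective variety of dimension $d$, let $L\subsetneq X$ be a closed subvariety, possibly reducible, and let $j:U=X\setminus L\hookrightarrow X$ be the inclusion. Suppose first that $L$ is a \emph{hypersurface arrangement}, that is, a union of smooth hypersurfaces which are hyperplanes in suitable local coordinates. Dupont \cite{Dup} proved that the spaces
\begin{equation}\label{eqdupont}
\bigoplus_{\mathrm{codim}\,S=q-n}H^{2n-q}(S)(n-q)\otimes A_S(L),
\end{equation}
where $S$ runs through the strata and $A_S(L)$ is a piece of the Orlik--Solomon algebra, form a functorial commutative differential graded algebra (cdga). This cdga computes $\gr^W_qH^n(U)$, the cup product and the rational homotopy type of $U$. Unlike Morgan's model \cite{Mor} of a resolution of $(X,L)$, it contains no contribution from exceptional divisors.

In this article we remove every hypothesis on $L$, and we determine what has to be given up in doing so. Two changes are needed.

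\begin{itemize}
\item \emph{The coefficients.} Using Saito's weight filtration \cite{Sai} on the perverse cohomology of $Rj_*\Q$, we put
\begin{equation}\label{eqdef}
\A_k=\bigoplus_i\big(\gr^W_{i+k}\pH^i(Rj_*\Q)\big)[-i],\qquad M^n_q(X,L)=H^n(X,\A_{q-n}).
\end{equation}
Then $M^n_q(X,L)$ is a pure Hodge structure of weight $q$. If $L$ is a hypersurface, only $i=d$ occurs, and
$$M^n_q(X,L)=\bigoplus_S IH^{\,n-\mathrm{codim}\,S}(S,A_{S,q-n}),$$
where $S$ runs through the closures of the strata and the $A_{S,k}$ are local systems which are read off the monodromy of nearby cycles (Remark \ref{remnearby}). For an arrangement this is \eqref{eqdupont}.
\item \emph{The product.} A $C_\infty$-algebra is a complex with operations $m_r$ of arity $r$ and degree $2-r$ which satisfy Stasheff's $A_\infty$ identities and vanish on shuffles \cite{CG,LV}. Here $m_1$ is the differential, and cdgas are the $C_\infty$-algebras with $m_r=0$ for $r\geq3$. A \emph{model} of $U$ is a $C_\infty$-algebra quasi-isomorphic to Sullivan's algebra of polynomial forms on $U$.
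\end{itemize}

A \emph{morphism of pairs} $\varphi:(X,L)\to(X',L')$ is a morphism $X\to X'$ with $\varphi^{-1}(L')\subset L$. A mixed Hodge structure is \emph{split} if it is a direct sum of pure ones.

\begin{thm}\label{main}
Let $L\subsetneq X$ be any closed subvariety.
\begin{enumerate}
\item $M(X,L)=\bigoplus M^n_q(X,L)$ is a unital $C_\infty$-algebra in the category of split mixed Hodge structures, well defined up to isomorphism. Its operations are induced by morphisms between tensor products of the $\A_k$, and are $H^\bullet(X)$-multilinear. If $r\geq3$ and $2r-2>d$, then $m_r=0$. In particular $M(X,L)$ is a cdga if $d\leq3$.
\item $M(X,L)$ is a model of $U$, and $H^\bullet(M(X,L))\cong\gr^WH^\bullet(U)$ as algebras in split mixed Hodge structures. It is a retract of Morgan's model of every resolution of $(X,L)$.
\item A morphism of pairs induces a $C_\infty$-morphism of models, which gives the pull-back on $\gr^WH^\bullet$. This makes $M$ a functor to the homotopy category.
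\item On hypersurface arrangements, $M$ is Dupont's functor to cdgas.
\end{enumerate}
\end{thm}

\subsection{Computing the model without a resolution}

Our existence proof uses a resolution of singularities, and we have no closed formula for the operations in general. For hypersurfaces, however, the resolution can be dispensed with. We prove (Theorem \ref{thmlift}) that the cup product lifts to a $C_\infty$-structure on an injective resolution of $Rj_*\Q$ compatible with the weight filtration, and that \emph{every} such lift turns $M(X,L)$ into a model of $U$. No compatibility with the Hodge filtration is required.

When $L$ is a hypersurface with isolated singularities, we obtain a cdga in every dimension (Theorem \ref{thmisolated}). It consists of $H^\bullet(X)$, the intersection cohomology of $L$, and the top cohomology of the local complements. Its product is given by local cup products.

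\subsection{Optimality}

One would like Dupont's statement to hold for $M(X,L)$ without change, with a strictly associative product and strict functoriality. Both requirements fail, and the bound of Theorem \ref{main} cannot be improved by any other choice of operations.

\begin{thm}\label{optimal}
\begin{enumerate}
\item Let $r\geq3$ and $d\geq 2r-2$. There is a pair $(X,L)$ of dimension $d$, with $L$ a hypersurface, with the following property. Let $m'$ be any $A_\infty$-structure on the complex $M(X,L)$ which preserves the weight grading and is quasi-isomorphic to the structure of Theorem \ref{main} as a weight-graded $A_\infty$-algebra. Then $m'_r\neq0$.
\item Dupont's functor does not extend to a functor $F$, from pairs $(X,L)$ with $L$ a hypersurface and $\dim X\leq4$ to complexes, such that $H^\bullet(F(X,L))\cong H^\bullet(X\setminus L)$.
\end{enumerate}
\end{thm}

In (1) we assume neither that $m'$ is commutative, nor that it is $H^\bullet(X)$-multilinear, nor that it comes from sheaves.

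\subsection{Earlier work}

The normal crossing case is due to Deligne \cite{Del} and Morgan \cite{Mor}. The spectral sequence behind \eqref{eqdupont} appears in the work of Looijenga \cite{Loo}, and Bibby \cite{Bib} found the model independently of Dupont. Chen, L\"u and Wu \cite{CLW} treated the cohomology ring for cleanly intersecting submanifolds. Cirici and Horel \cite{CH} recently gave $\ell$-adic and tame versions for admissible arrangements of constant codimension.

The most general previous result known to us is that of Zakharov \cite{Zak}, who constructs a functorial cdga model when $L$ is a union of subvarieties all of whose set-theoretic intersections are smooth. His complex is in general larger than ours. All these works require the strata to be smooth. For singular plane curves, the cohomology algebra and the formality of the complement were established by Cogolludo-Agust\'in and Matei \cite{CM}.

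The fact that the groups \eqref{eqdef} compute $\gr^WH^\bullet(U)$ additively belongs to Saito's theory. Our contribution concerns the multiplicative structure. We regard $\A=\bigoplus\A_k$ as a minimal weight complex, in the spirit of Gillet--Soul\'e \cite{GS} and Bondarko \cite{Bon}, and apply homotopy transfer \cite{CG,Ber} in the derived category of $X$, before taking cohomology. The use of unipotent groups in Lemma \ref{lemorbit} follows the descent arguments of Sullivan \cite{Sul} and Morgan. The singularity in \S\ref{seclocal} was suggested by Koszul duality for toric varieties \cite{Bra}, which is not used in the proofs.

\subsection{Outline of this article}

In \S\ref{seccomplex} we compare $\A$ with the direct image of the Orlik--Solomon sheaves of a resolution. Theorem \ref{main} is proved in \S\ref{secmodel}. In \S\ref{sechyp} we treat hypersurfaces, and in \S\ref{secopt} we prove Theorem \ref{optimal}.

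\subsection{Conventions and notations}

Coefficients are rational unless otherwise stated, and $D(Y)$ is the bounded constructible derived category. A morphism $K\to K'[n]$ is treated as a map of degree $n$, with the Koszul sign rule. A complex is \emph{semisimple} if it is a finite sum of shifts of simple perverse sheaves.

We use the following facts on complexes of mixed Hodge modules \cite[\S4.5]{Sai}. The functors $Rf_*$ and $f^!$ preserve lower bounds on weights, and proper direct images preserve purity. A pure complex is a sum of shifts of simple Hodge modules, and its underlying complex is semisimple. Finally, $\Hom(K,K')=0$ if $K$ has weights $\leq w$ and $K'$ has weights $>w$.

\section{The Orlik--Solomon complex of a subvariety}\label{seccomplex}

In this section varieties are quasi-projective and need not be complete.

\subsection{Local algebras}

\begin{defi}
A \emph{local algebra} on $Y$ is a finite sum $\K=\bigoplus_{k\geq0}\K_k$ in $D(Y)$, with morphisms
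$$m_r:\K_{k_1}\otimes\cdots\otimes\K_{k_r}\to\K_{k_1+\cdots+k_r+r-2}[2-r]\qquad(r\geq1)$$
which satisfy in $D(Y)$ the identities of a $C_\infty$-algebra. We write $\partial=m_1$. A \emph{morphism} of local algebras is a family
$$f_r:\K_{k_1}\otimes\cdots\otimes\K_{k_r}\to\K'_{k_1+\cdots+k_r+r-1}[1-r]\qquad(r\geq1)$$
satisfying the identities of a $C_\infty$-morphism. An algebra is \emph{strict} if $m_r=0$ for $r\geq3$, and a morphism is \emph{strict} if $f_r=0$ for $r\geq2$.
\end{defi}

Direct and inverse images preserve local algebras. In particular $H^\bullet(Y,\K)$ is a $C_\infty$-algebra. If $H^n(Y,\K_k)$ is given the weight $n+k$, then all operations and morphisms preserve weights.

For any pair $(Y,L)$, put $\LL(Y,L)_k=R^kj_*\Q[-k]$. The complex $Rj_*\Q$ is represented by a sheaf of cdgas \cite{Nav}, on which the canonical filtration $\tau$ is multiplicative. The cup product and the connecting morphisms of $\tau$ therefore make $\LL(Y,L)$ a strict local algebra. A morphism of pairs induces a strict morphism $\LL(Y',L')\to R\varphi_*\LL(Y,L)$. For a hypersurface arrangement,
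\begin{equation}\label{eqOS}
R^kj_*\Q=\bigoplus_{\mathrm{codim}\,S=k}\Q_S(-k)\otimes A_S(L),
\end{equation}
and $H^\bullet(Y,\LL(Y,L))$ is Dupont's model, up to sign conventions \cite[\S4]{Dup}.

\subsection{Cancellation}

A \emph{differential object} is a semisimple complex $K$ with a map $D:K\to K[1]$ of square zero. Chain maps and homotopies are defined by the usual equations in $D(Y)$. We write $h^i(K,D)$ for the cohomology of the complex of perverse sheaves
$$\cdots\to\pH^i(K)\xrightarrow{\ \pH^i(D)\ }\pH^{i+1}(K)\to\cdots,$$
and call $(K,D)$ \emph{minimal} if all the maps $\pH^i(D)$ vanish.

\begin{lem}\label{lemcancel}
Every differential object is the direct sum of a minimal one and a contractible one. A chain map which induces an isomorphism on $h^\bullet$ is a homotopy equivalence, and is an isomorphism if its source and target are minimal. The same holds for graded objects with $D(K_k)\subset K_{k-1}[1]$, and for sums of pure complexes of Hodge modules.
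\end{lem}

\begin{proof}
This is Gaussian elimination. If $\pH^i(D)\neq0$, there are a simple object $S$, an inclusion of a summand $u:S[-i]\to K$ and a projection $v:K\to S[-i-1]$ with $vDu=\id$. The composite $vu$ lies in a negative $\Ext$ group and vanishes. Thus $s=uv$ has degree $-1$ and satisfies $s^2=0$ and $sDs=s$. It follows that $Ds+sD$ is a non-zero idempotent chain map with contractible image. We split off this image and use induction on the length of $K$. In the graded case $s$ can be chosen to raise $k$ by one.

A chain map between minimal objects which is an isomorphism on $h^\bullet$ is an isomorphism on perverse cohomology, hence an isomorphism. The general case follows from the decomposition.
\end{proof}

The minimal summand is thus unique up to isomorphism. We call it the \emph{minimal part}.

\subsection{Resolutions}

Let $Y$ be irreducible and let $U=Y\setminus L$ be a smooth dense open subset. A \emph{resolution} is a projective birational morphism $\pi:\td Y\to Y$, an isomorphism over $U$, such that $\td Y$ is smooth and $\td L=\pi^{-1}(L)$ is a simple normal crossing divisor. Any two resolutions are dominated by a third. Put
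$$\B(\pi)=R\pi_*\LL(\td Y,\td L).$$
This is a strict local algebra. If $Y$ is projective, its cohomology $H^\bullet(Y,\B(\pi))$ is Morgan's model. On $\td Y$, the filtration $\tau$ is the weight filtration of the Hodge module $R\td\jmath_*\Q[\dim Y]$, up to a shift. Hence $\B(\pi)_k$ is pure of weight $k$ and $\partial$ is a morphism of complexes of Hodge modules.

\begin{lem}\label{lemh}
The part of index $k$ of $h^i(\B(\pi),\partial)$ is $\gr^W_{i+k}\pH^i(Rj_*\Q)$. If $\pi'$ dominates $\pi$, the pull-back $\B(\pi)\to\B(\pi')$ induces the identity on $h^\bullet$.
\end{lem}

\begin{proof}
The objects $R\pi_*\tau_{\leq k}R\td\jmath_*\Q$ give a spectral sequence of mixed Hodge modules converging to $\pH^\bullet(Rj_*\Q)$. Its first page consists of the $\pH^i(\B(\pi)_k)$, which are pure of weight $i+k$. The differential $d_r$ lowers the weight by $r-1$, so $E_2=E_\infty$, and the limit filtration is the shifted weight filtration. The pull-back is a morphism of spectral sequences which is the identity on the abutment.
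\end{proof}

\begin{prop}\label{propA}
Let $X$ be smooth of dimension $d$, let $\pi$ be a resolution of $(X,L)$, and put $\B=\B(\pi)$.
\begin{enumerate}
\item There are a differential $\partial:\A_k\to\A_{k-1}[1]$, chain maps $\iota:\A_k\to\B_k$ and $p:\B_k\to\A_k$ inducing the identity on $h^\bullet$, and maps $\eta:\B_k\to\B_{k+1}[-1]$, all of them morphisms of complexes of Hodge modules, such that $(\A,\partial)$ is minimal and
$$p\iota=\id,\qquad \id-\iota p=\partial\eta+\eta\partial,\qquad \eta^2=0,\quad\eta\iota=0,\quad p\eta=0.$$
\item The complex $\A_k$ is supported in codimension $\geq k$, and its cohomology sheaves lie in degrees $\geq k$. Moreover $\A_0=\Q_X$, and $\iota:\A_0\to\B_0$ is the unit.
\item Let $L$ be a hypersurface, and put $W_k=(W_{d+k}(Rj_*\Q[d]))[-d]$. We may take for $\partial$ the connecting morphisms of this filtration, and for $\iota$ the maps induced by a morphism of towers $W_k\to R\pi_*\tau_{\leq k}R\td\jmath_*\Q$ which lifts the identity. Furthermore $\A_1=\IC_L(-1)[-d]$.
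\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lemh}, the minimal part of $\B$ is isomorphic to $\A$. We take for $\eta$ a square-zero contraction of the other summand.

(2) The first assertion holds for $\B_k$, hence for its summand $\A_k$. Let $i:L\to X$ be the inclusion. The cone of $\Q_X\to Rj_*\Q$ is $i_*i^!\Q[1]$, which has weights $\geq1$. So $\A_0$ is a summand of $\Q_X$, and it is non-zero on $U$. Finally $\Hom(\Q_X,\B_0)=\Q$, and $\iota$ is the identity on $U$.

(3) Since $j$ is affine, $Rj_*\Q[d]$ is perverse. Write $\td W_k=R\pi_*\tau_{\leq k}R\td\jmath_*\Q$, and suppose that $W_k\to\td W_k$ has been constructed; for large $k$ it is the identity. The composite $W_{k-1}\to\td W_k\to\B_k$ vanishes by weights. We thus get a morphism from the triangle $W_{k-1}\to W_k\to\A_k$ to the triangle $\td W_{k-1}\to\td W_k\to\B_k$. Descending induction gives the morphism of towers and a chain map $\iota$. As in Lemma \ref{lemh}, it induces the identity on $h^\bullet$. By Lemma \ref{lemcancel}, it identifies $\A$ with a complement of the contractible summand of $\B$.

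On the smooth part of $L$ the formula for $\A_1$ is \eqref{eqOS}. If $S$ is a perverse sheaf supported in codimension $\geq2$, then $\Ext^1(S,\Q_X[d])=0$. So a summand $S$ of $\A_1[d]$ of this kind would lift to a subobject of $Rj_*\Q[d]$ supported on $L$, and must be zero.
\end{proof}

By (2), $M^n_q(X,L)=0$ unless $n\leq q\leq2n$.

\begin{rem}\label{remnearby}
Let $U=\{t\neq0\}$ be smooth of dimension $d$, for a function $t$ on $Y$. Let $\psi_t$ be the perverse sheaf of unipotent nearby cycles of $\Q_U[d]$, and $N$ the logarithm of the monodromy. Then
\begin{equation}\label{eqnearby}
Rj_*\Q[d]/\IC_Y\cong\mathrm{coker}\big(N:\psi_t\to\psi_t(-1)\big),
\end{equation}
and the weight filtration is induced by the monodromy filtration \cite{Sai,BB}. So for a hypersurface the complex $(\A,\partial)$ has a topological definition, and for $k\geq1$ the perverse sheaf $\A_k[d]$ records the Jordan blocks of $N$ of size $k$.
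\end{rem}

\section{The Orlik--Solomon model and the main theorem}\label{secmodel}

\subsection{Transfer of the product}

An \emph{isotopy} between two local algebra structures on $\A$ is a morphism whose linear part $f_1$ induces the identity on perverse cohomology. It is invertible. For a hypersurface the condition means $f_1=\id$.

\begin{prop}\label{proptransfer}
Let $X$ be smooth and quasi-projective. There is a local algebra structure on $\A$ such that, for every resolution $\pi$, there are morphisms
$$I:\A\to\B(\pi),\qquad P:\B(\pi)\to\A,\qquad PI=\id,$$
inducing the identity on $h^\bullet$. It is unique up to isotopy. It can be chosen so that $\A_0=\Q_X$ is a unit for $m_2$, and so that $m_r$ vanishes for $r\geq3$ as soon as one of its arguments is in $\A_0$.
\end{prop}

\begin{proof}
Fix $\pi$ and a contraction $(\iota,p,\eta)$ as in Proposition \ref{propA}. The homotopy transfer theorem says that a contraction of a cdga onto a complex gives a $C_\infty$-structure on this complex, and extends $\iota$ and $p$ to $C_\infty$-morphisms $I$ and $P$ with $PI=\id$; see \cite{CG,Ber}. The operation $m_r$ is a signed sum over planar binary trees with $r$ leaves. One places $\iota$ on the leaves, the product on the vertices, $\eta$ on the $r-2$ internal edges and $p$ on the root. The components $I_r$ and $P_r$ are given by universal formulas with $r-1$ occurrences of $\eta$. The required identities are formal consequences of the identities of a cdga and of a contraction. They therefore hold in $D(X)$, and counting the occurrences of $\eta$ gives the correct indices.

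If $r\geq3$ and one argument is the unit, each tree contains one of the composites $\eta^2$, $\eta\iota$, $p\eta$, and contributes zero.

Let $\pi'$ dominate $\pi$, and let $P'$ be the projection onto a structure transferred from $\pi'$. The composite of $I$, of the pull-back $\B(\pi)\to\B(\pi')$ and of $P'$ is an isotopy, by Lemma \ref{lemh}. So the structures obtained from all resolutions are isotopic, which provides $I$ and $P$ for every resolution. If another structure admits a morphism $I''$ to $\B(\pi)$ as in the statement, then $PI''$ is an isotopy.
\end{proof}

Resolutions can be pulled back along smooth morphisms. The isotopy class is therefore compatible with smooth pull-back, and in particular with automorphisms of $(X,L)$.

\subsection{Proof of Theorem \ref{main}}

(1) We apply $H^\bullet(X,-)$ to Proposition \ref{proptransfer}. The operations are multilinear over $H^\bullet(X)$ because they come from morphisms in $D(X)$. On cohomology, $m_r$, $I_r$ and $P_r$ are built from $\iota$, $p$, $\eta$ and the product of Morgan's model. They are thus morphisms of Hodge structures, and so are the isotopies constructed above. If $r\geq3$, then $m_r$ can be non-zero only when all $k_i\geq1$. Its target is then $\A_k$ with $k\geq2r-2$, and $\A_k=0$ for $k>d$.

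(2) The morphism $I$ is a quasi-isomorphism to Morgan's model, with left inverse $P$. That cdga has cohomology algebra $\gr^WH^\bullet(U)$ by \cite{Del}, and is a model of $U$ by \cite[Theorem 10.1]{Mor}.

(3) Fix a resolution and a morphism $I$ for each pair. Given $\varphi:(X,L)\to(X',L')$, choose a resolution $\pi_1$ of $(X,L)$ which dominates the fixed one and on which $\varphi$ lifts to a morphism $\td\varphi$ to the fixed resolution of $(X',L')$. Let $I_1:\A\to\B(\pi_1)$ be the composite of $I$ and the pull-back. If $P_1$ is a projection for $\pi_1$, then $P_1I_1$ is an isotopy, so we may arrange that $P_1I_1=\id$. We put $M(\varphi)=P_1\td\varphi^*I'$.

After inverting quasi-isomorphisms this becomes $I_1^{-1}\td\varphi^*I'$. Morgan's model is strictly functorial on normal crossing pairs, and any two resolutions are dominated by a third. So this class is independent of $\pi_1$ and compatible with composition. It induces the pull-back on cohomology.

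(4) Let $L$ be an arrangement. By \eqref{eqOS}, the $(\tau_{\leq k}Rj_*\Q)[d]$ are perverse subsheaves of $Rj_*\Q[d]$, and the constituents of the $k$-th quotient have supports of codimension exactly $k$. This filtration is determined by supports, so it is a filtration by mixed Hodge modules. The $k$-th cohomology group of a hyperplane complement is pure of weight $2k$, so the $k$-th quotient is pure of weight $d+k$. Thus $W_k=\tau_{\leq k}$, and $(\A,\partial)$ is the complex $\LL(X,L)$.

In Proposition \ref{propA}(3) we may then take for $\iota$ the pull-back $\LL(X,L)\to\B(\pi)$, which is multiplicative. Since $\eta\iota=0$, the tree formulas show that $m_2$ is the cup product, that $m_r=0$ for $r\geq3$ and that $I=\iota$. For a morphism of arrangements we get $M(\varphi)=P_1\td\varphi^*I'=P_1I_1\varphi^*=\varphi^*$. \qed

\begin{rem}
The proof of (1) allows one to replace $d$ by the largest $k$ with $\A_k\neq0$. By Remark \ref{remnearby}, the model of a hypersurface is therefore a cdga whenever $N^3=0$ on the unipotent nearby cycles of its local equations.

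The proof of (4) applies whenever $W_k=\tau_{\leq k}$. By Proposition \ref{propA} this includes all curves on surfaces, for which the model is the second page of the Leray spectral sequence of $j$.
\end{rem}

\section{The model of a hypersurface}\label{sechyp}

In this section $X$ is projective and $L$ is a hypersurface.

\subsection{Filtered lifts of the cup product}

Represent $Rj_*\Q$ and its filtration $W_k$ by a complex of sheaves $K$ in degrees $\geq0$, with a finite filtration by subcomplexes $W_kK$ such that all the sheaves $\gr_kK^n$ are injective. The kernel of $K^0\to K^1$ is $\Q_X$.

\begin{defi}
A $C_\infty$-structure on the complex of sheaves $K$ is \emph{admissible} if $m_2$ restricts to the usual product on $\Q_X$ and
$$m_r(W_{k_1}K,\ldots,W_{k_r}K)\subset W_{k_1+\cdots+k_r+r-2}K\qquad(r\geq2).$$
\end{defi}

By Stasheff's identities, the commutator of $m_r$ with the differential raises the filtration by at most $r-3$. The leading term of $m_r$ is therefore a chain map on $\gr K$, and induces an operation on $H^\bullet(X,\gr K)=M(X,L)$.

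\begin{thm}\label{thmlift}
Admissible structures exist. For every admissible structure, the induced operations make the complex $M(X,L)$ a $C_\infty$-algebra which is a model of $U$.
\end{thm}

An arbitrary admissible structure need not be related to Hodge theory. The following lemma replaces the usual splitting argument.

\begin{lem}\label{lemorbit}
Let $H$ be a finite-dimensional vector space graded by degree and weight, and let $m$ be a $C_\infty$-structure on $H$ with $m_1=0$ which preserves weights. Let $m'$ be a structure which preserves the increasing weight filtration. If $m'$ is isomorphic to $m$ by a $C_\infty$-morphism with $f_1=\id$, then so is $\gr\,m'$.
\end{lem}

\begin{proof}
Truncate all families of operations above a given arity $n$. The truncated isomorphisms with $f_1=\id$ form a unipotent algebraic group $G_n$, which acts on the affine space of truncated families. The weight grading gives an action of $\mathbb G_m$ which normalizes $G_n$ and fixes $m$. So $t\cdot m'$ lies in the orbit $G_n\cdot m$ for all $t$, and $\gr\,m'$ lies in its closure. Orbits of unipotent groups on affine varieties are closed \cite{Ros}. Hence the variety $Z_n\subset G_n$ of elements carrying $m$ to $\gr\,m'$ is non-empty. It is a torsor under the stabilizer of $m$.

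The images of $Z_{n'}$ in $Z_n$, for $n'\geq n$, are torsors under a decreasing sequence of algebraic subgroups, so they stabilize. The stable images form an inverse system with surjective transition maps. Its terms, and the fibres of these maps, are torsors under unipotent groups. Such torsors have rational points, so the system has a compatible family of rational points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlift}]
\emph{First step: existence.} Let $\pi$ be a resolution. The filtered complex $R\pi_*(R\td\jmath_*\Q,\tau)$ is represented by a filtered sheaf of cdgas \cite{Nav}. Let $\td K$ be a filtered injective resolution of it. Tensor products are exact, and filtered maps into $\td K$ are insensitive to filtered quasi-isomorphisms, up to homotopy. The usual induction on the arity thus gives $\td K$ a $C_\infty$-structure whose operations preserve the filtration.

By injectivity, the morphism of towers of Proposition \ref{propA}(3) is represented by a filtered chain map $\iota:K\to\td K$. It induces the identity on $h^\bullet$, hence a homotopy equivalence $\A\to\B(\pi)$. Filter its cone $C$ by $W_kC=W_k\td K\oplus W_{k-1}K[1]$. The differential object $(\gr\,C,\partial)$ is the cone of $\A\to\B(\pi)$, so it is contractible. Represent a contraction by chain maps on $\gr\,C$, and lift these to a map $s:C\to C$ of degree $-1$ which raises the filtration by at most one. Then $ds+sd$ is a filtered quasi-isomorphism, hence a filtered homotopy equivalence. Composing with a homotopy inverse, we see that $\id_C$ has a null-homotopy which raises the filtration by at most one.

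The components of this null-homotopy give a filtered chain map $p:\td K\to K$, and a homotopy between $\id$ and $\iota p$ which raises the filtration by at most one. We transfer the structure of $\td K$ along these data \cite[\S10.3]{LV}. A tree with $r$ leaves has at most $r-2$ internal edges, so the result is admissible.

\emph{Second step: global sections.} Take any admissible structure and put $\Gamma=\Gamma(X,K)$. For degree reasons, $\Q_X\subset K$ is a strict subalgebra. Let $\Omega$ be the sheaf of Sullivan's polynomial forms on $U$, which is a soft resolution of $\Q_U$. The maps
$$\Gamma\to\Gamma(U,K)\to\Gamma(U,K\otimes\Omega)\leftarrow\Gamma(U,\Omega)$$
are strict quasi-isomorphisms of $C_\infty$-algebras. So $\Gamma$ is a model of $U$.

\emph{Third step: the associated graded algebra.} Consider the filtration
$$\Dec_q\Gamma^n=\{x\in W_{q-n}\Gamma^n: dx\in W_{q-n-1}\Gamma^{n+1}\}.$$
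It is preserved by all $m_r$, by admissibility and Stasheff's identities. The natural surjection $\gr^{\Dec}\Gamma\to M(X,L)$ is a quasi-isomorphism \cite[1.3.4]{Del} and commutes with the operations. Thus $M(X,L)$ is a $C_\infty$-algebra quasi-isomorphic to $\gr^{\Dec}\Gamma$.

The weight spectral sequence degenerates at $E_2$. So the differential of $\Gamma$ is strict for $\Dec$, which induces the weight filtration on $H=H^\bullet(U)$. There is then a filtered contraction of $\Gamma$ onto $H$. It gives a filtered $C_\infty$-structure $m'$ on $H$ such that $(H,m')\simeq\Gamma$ and $(\gr H,\gr\,m')\simeq\gr^{\Dec}\Gamma$.

By Morgan's theorem \cite[Theorem 10.1]{Mor}, the weight filtration of $H$ has a splitting such that $m'$ is isomorphic, with $f_1=\id$, to a weight-preserving structure $m$. Lemma \ref{lemorbit} gives $\gr\,m'\cong m\cong m'$. Hence $M(X,L)\simeq\Gamma$.
\end{proof}

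\subsection{Isolated singularities}

Suppose that $d\geq3$ and that $L$ has isolated singularities. For a singular point $x$, let $U_x$ be the intersection of $U$ with a small ball around $x$. Let $H_x$ be the unipotent part of the $(d-1)$-st cohomology of the Milnor fibre. By the Wang sequence, the reduced cohomology of $U_x$ consists of
$$H^1(U_x)=\Q\,e,\qquad H^{d-1}(U_x)=\ker(N|H_x),\qquad H^d(U_x)=(H_x/NH_x)(-1),$$
and multiplication by $e$ is the natural map from the kernel to the cokernel. The weight filtration of $H_x$ is the monodromy filtration centred at $d$ \cite{Ste,Sai}. Consequently $H^{d-1}(U_x)$ has weights $\leq d$, the group $H^d(U_x)$ has weights $\geq d+2$, and multiplication by $e$ induces an isomorphism
\begin{equation}\label{eqe}
\gr^W_dH^{d-1}(U_x)\xrightarrow{\ \sim\ }W_{d+2}H^d(U_x).
\end{equation}

For $k\geq2$, the complex $\A_k$ is supported at the singular points, with stalk $V_{x,k}=\gr^W_{d+k}H^d(U_x)$ in degree $d$. The stalk of $\A_1$ at $x$ is $H^1(U_x)\oplus H^{d-1}(U_x)$. We write $\alpha_x$ for the germ of a class $\alpha\in H^\bullet(X,\A_1)=IH^{\bullet-1}(L)(-1)$.

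\begin{thm}\label{thmisolated}
The model $M(X,L)$ is isomorphic to the following cdga. Its underlying space is
$$H^\bullet(X)\ \oplus\ IH^{\bullet-1}(L)(-1)\ \oplus\ \bigoplus_x\gr^WH^d(U_x)[-d].$$
The differential consists of the Gysin map $IH^{n-1}(L)(-1)\to H^{n+1}(X)$ and the connecting maps $V_{x,2}\to IH^d(L)(-1)$. The product consists of the $H^\bullet(X)$-module structure and of the rule
$$\alpha\cdot\beta=\sum_x\alpha_x\cup\beta_x$$
for $\alpha,\beta$ in the second summand with $\deg\alpha+\deg\beta=d$. All other products vanish.
\end{thm}

\begin{proof}
The description of the differential follows from Proposition \ref{propA}(3), since there is no $\Ext^1$ between skyscraper sheaves.

For $r\geq2$, an operation $m_r$ with all $k_i\geq1$ has a punctual target, so it is determined by its effect on stalks. Its arguments have degrees $n_i\in\{1,d-1,d\}$, and its value has degree $d$ only if $\sum(n_i-1)=d-2$. So one argument is a class $y\in H^{d-1}(U_x)$ and the others are multiples of $e$. In a free Lie algebra on two letters, the part which is linear in the second letter has dimension one in each length. Hence a map on such words which vanishes on shuffles is determined by its value on $(e,\ldots,e,y)$, and this value can be prescribed freely.

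The spectral sequence of the stalks of the $W_k$ degenerates at $E_1$. From $E_2$ on, $\iota$ identifies it with the multiplicative spectral sequence given by a resolution. So $m_2(e,y)=e\cup y$, which is the stated product.

It remains to remove the higher operations. Let $r\geq3$ be minimal with $m_r\neq0$. By the tree formulas, $y\mapsto m_r(e,\ldots,e,y)$ is a morphism of mixed Hodge structures $H^{d-1}(U_x)(1-r)\to V_{x,2r-2}$. It factors through $\gr^W_d$, so by \eqref{eqe} it equals $\lambda_x(e\cup y)$ for a morphism $\lambda_x:V_{x,2}(2-r)\to V_{x,2r-2}$.

Let $g$ be the map of arity $r-1$ which vanishes on shuffles, satisfies $g(e,\ldots,e,v)=\lambda_x(v)$ for $v\in V_{x,2}$, and is zero on all other types of arguments. We have $[\partial,g]=0$, because $\partial$ vanishes on stalks and on $\A_{2r-2}$. So the isotopy $\exp(\pm g)$ does not change the operations of arity less than $r$, and it changes $m_r$ by $\pm[m_2,g]$. On $(e,\ldots,e,y)$, the only non-zero term of this bracket is $\pm g(e,\ldots,e,e\cup y)$. One choice of sign therefore kills $m_r$. The new structure is still unital and compatible with the Hodge structures, both globally and on stalks. We repeat the argument until $2r-2>d$.
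\end{proof}

\section{Optimality}\label{secopt}

We first find a singularity at which the top operation cannot be removed by an isotopy. We then place many copies of it on the same strata, so that no global change of structure can remove them all. In \S\S\ref{sectwist}--\ref{secglobal} coefficients are complex.

\subsection{Twisted differentials}\label{sectwist}

We use the sign conventions of the bar construction. Let $\K$ be a local algebra on $Y$ and let $e\in H^1(Y,\K_1)$ be a cocycle. For $s\geq2$ the word $(e,\ldots,e)$ of length $s$ is a multiple of a shuffle, so $m_s(e,\ldots,e)=0$, and $f_s(e,\ldots,e)=0$ for every morphism $f$. It follows that the maps
\begin{equation}\label{eqtwist}
D_e=\sum_{s\geq0}m_{s+1}(e,\ldots,e,-),\qquad F_e=\sum_{s\geq0}f_{s+1}(e,\ldots,e,-)
\end{equation}
satisfy $D_e^2=0$ and $F_eD_e=D_{f_1(e)}F_e$. This is a form of the Aomoto complex. The $s$-th term of $D_e$ raises $k$ by $2s-1$, and that of $F_e$ raises $k$ by $2s$.

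Suppose that $\K$ is semisimple. Filtering the $\pH^i(\K_k)$ by $i+k$, we get a finite spectral sequence from $h^\bullet(\K,\partial)$ to $h^\bullet(\K,D_e)$. Thus $h^i(\K,D_e)$ is a subquotient of $h^i(\K,\partial)$. Also, if $f_1$ induces an isomorphism on $h^\bullet$, then so does $F_e$.

\subsection{A local computation}\label{seclocal}

Let $a\geq2$. In $\C^{2a}$, with coordinates $x_1,\ldots,x_a,z_1,\ldots,z_a$, put
$$H=\{x_1\cdots x_a=0\},\qquad L_0=\{x_1\cdots x_a=z_1\cdots z_a\},\qquad L=H\cup L_0.$$
Let $\zeta$ be a primitive $a$-th root of unity. Let $e\in H^1(\C^{2a},\A_1)$ be the class of $\sum\zeta^i\,dx_i/x_i$. Let $\II=\IC_{L_0}(-1)[-2a]$ be the summand of $\A_1$ attached to $L_0$, and let $\delta$ be the skyscraper sheaf at the origin. Consider the stalks
$$Y=H^{2a-1}(\II)_0,\qquad V_k=H^{2a}(\A_k)_0.$$
The space $V_k$ is the multiplicity space of $\delta$ in $\A_k[2a]$, and $\Ext^1(\IC_{L_0},\delta)$ is dual to $Y$.

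We will use the following resolution of $L_0$. This variety is toric, with torus $T=L_0\setminus H$, and its cone is the cone over a product of two simplices of dimension $a-1$. The rays are indexed by pairs $(i,j)\in\{1,\ldots,a\}^2$. Along the divisor $(i,j)$ the coordinates $x_i$ and $z_j$ vanish to order one, and the other coordinates do not vanish. The staircase triangulation, whose simplices are the chains for the product order, is regular and unimodular \cite[Chapter 7]{GKZ}. It defines a resolution $\rho:\widehat L_0\to L_0$ of $(L_0,L_0\cap H)$ with no new rays.

The face attached to non-empty subsets $I,J\subset\{1,\ldots,a\}$ has dimension $c=|I|+|J|-1$. A chain which projects onto $I$ and $J$ has at least $\max(|I|,|J|)$ elements. So the fibres over the corresponding orbit have dimension at most $\min(|I|,|J|)-1<c/2$, and $\rho$ is small. The fibre $\rho^{-1}(0)$ has exactly one component $\Delta$ of dimension $a-1$, given by the diagonal chain. Hence $Y=H^{2a-2}(\rho^{-1}(0))(-1)$ is a line.

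\begin{prop}\label{proplocal}
For every structure on $\A$ in the isotopy class of Proposition \ref{proptransfer}, the map
$$c_s=m_{s+1}(e,\ldots,e,-):Y\to V_{2s}$$
is zero for $s<a$ and non-zero for $s=a$.
\end{prop}

\begin{proof}
The sum of the $c_s$ is the component of $D_e$ from $\IC_{L_0}$ to the $\delta$-isotypic part of $\A[2a]$. Let $j_0:T\to L_0$ be the inclusion and put $J=Rj_{0*}\C[2a-1]$. The residue along $L_0$ is a surjection of perverse sheaves $Rj_*\C[2a]\to J(-1)$. Its kernel is the direct image from $\C^{2a}\setminus H$, whose constituents are constant sheaves on intersections of components of $H$. None of these is $\delta$ or $\IC_{L_0}$.

\emph{First step: $D_{\pm e}$ has a non-zero component from $\delta$ to $\IC_{L_0}$.} Since $R\Hom(\delta,J)=0$, we have
\begin{equation}\label{eqext}
\Hom(\delta,J/\IC_{L_0})\cong\Ext^1(\delta,\IC_{L_0}).
\end{equation}
The right-hand side is $H^{2a-2}(\rho^{-1}(0))^\vee(1-2a)$, a line of weight $2a$. So $J$ contains a non-split extension of a copy of $\delta$ of weight $2a$ by $\IC_{L_0}$. This means that $\partial:\A_2\to\A_1[1]$ has a non-zero component from $\delta$ to $\IC_{L_0}$. The other terms of $D_{\pm e}$ raise $k$ and do not affect this component.

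\emph{Second step: reduction to $L_0$.} Choose a resolution $\pi:\td X\to\C^{2a}$ of $(\C^{2a},L)$ which is an isomorphism off $H$. Let $\td H=\pi^{-1}(H)$ and let $\td L_0$ be the strict transform of $L_0$. By \eqref{eqOS} the residue gives a termwise split sequence
$$0\to R\pi_*\LL(\td X,\td H)\to\B(\pi)\to R\pi_*\LL(\td L_0,\td L_0\cap\td H)[-1]\to0,$$
where we omit Tate twists. It is compatible with $D_e$, because $e$ has no residue along $\td L_0$.

Let $\mathcal N_e$ be the minimal part of the third term for the differential $D_e$. By Lemma \ref{lemh} and \S\ref{sectwist}, $\mathcal N_e[2a]$ is perverse, and $\mathcal N_e$ can be computed from any resolution of $(L_0,L_0\cap H)$. For the same reasons, $h^\bullet$ of the first term contains neither $\delta$ nor $\IC_{L_0}$. The long exact sequence for $h^\bullet$ shows that the chain map $(\A,D_e)\to(\B(\pi),D_e)\to\mathcal N_e$ is an isomorphism on the isotypic parts of $\delta$ and of $\IC_{L_0}$. After shifting, it is a morphism of semisimple perverse sheaves, so it respects all isotypic parts. It thus identifies the components of the two differentials between $\delta$ and $\IC_{L_0}$, in both directions. The same holds for $-e$.

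\emph{Third step: some $c_s$ is non-zero.} We compute $\mathcal N_e$ on $\widehat L_0$. The local algebra $\LL$ of the toric boundary is the tensor product, over the boundary divisors $E$, of the objects $\C\oplus\C_E[-1]$. The operator $D_e$ is the sum of the operators $g_E+\lambda_Er_E$. Here $g_E:\C_E[-1]\to\C[1]$ is the Gysin map, $r_E:\C\to\C_E$ is the restriction, and $\lambda_E$ is the residue of $e$. On the divisor $(i,j)$ this residue is $\zeta^i\neq0$.

The functor $R\mathcal Hom(-,\C)$ fixes $\C$ and $\C_E[-1]$, and exchanges $g_E$ and $r_E$ up to signs which do not depend on $E$. After rescaling the summand $\C_E[-1]$ by means of $\lambda_E$, the transposed operator becomes $g_E\pm\lambda_Er_E$, with the same sign for all $E$. The divisors are transversal, so duality commutes with this tensor product. It also commutes with $R\rho_*$ and with taking minimal parts. So the Verdier dual of $\mathcal N_e[2a]$ is $\mathcal N_{\pm e}[2a]$. By the first two steps, the differential of $\mathcal N_{\pm e}$ has a non-zero component from $\delta$ to $\IC_{L_0}$. That of $\mathcal N_e$ therefore has a non-zero component from $\IC_{L_0}$ to $\delta$, and so does that of $(\A,D_e)$.

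\emph{Fourth step: symmetry.} Let $s$ be minimal with $c_s\neq0$. Then $1\leq s\leq a$, since $V_0=0$ and $V_k=0$ for $k>2a$. For an isotopy, the map $F_e$ is the identity on $\II$, which occurs only once in $\A$. On $\bigoplus V_k$ it is the identity plus terms which raise $k$. So $s$ and $c_s$ depend only on the isotopy class.

Let $\gamma$ be the cyclic permutation of $x_1,\ldots,x_a$. It preserves the isotopy class, and multiplies $e$ by $\zeta^{\pm1}$. It therefore multiplies $c_s\in\Hom(Y,V_{2s})$ by $\zeta^{\pm s}$. We claim that $\gamma$ acts trivially on $\Hom(Y,V_{2s})$. This implies $\zeta^s=1$, hence $s=a$.

The variety $L_0$ is the fibre product of the functions $x_1\cdots x_a$ and $z_1\cdots z_a$; let $t$ be their common value. Milnor fibres of $t$ are products, so $\psi_t=\psi_x\boxtimes\psi_z$, where $\psi_x$ and $\psi_z$ are the nearby cycles of the two functions. The graded pieces of the filtration of $\psi_x$ by the images of the powers of $N$ are quotients of $\psi_x/N\psi_x$. By \eqref{eqnearby} and \eqref{eqOS}, the multiplicity space of the skyscraper in $\psi_x/N\psi_x$ is $H^a((\C^*)^a)$, on which $\gamma$ acts by its sign $\varepsilon$. The action on $\psi_z$ is trivial. So $\gamma$ acts by $\varepsilon$ on the multiplicity space of $\delta$ in $\psi_t$, and in its quotient $J/\IC_{L_0}$. Hence it acts by $\varepsilon$ on each $V_k$. By \eqref{eqext} it also acts by $\varepsilon$ on $Y$. This proves the claim.
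\end{proof}

\subsection{Proof of Theorem \ref{optimal}(1)}\label{secglobal}

Put $a=r-1$, and suppose first that $d=2a$. Let $\ell$ be a large integer. Choose coprime binary forms $F,G$ of degree $\ell$, where $F$ has simple zeros $t_1,\ldots,t_\ell$. Put $g=\sum x_i-\sum z_j$, and define
$$X_\ell=\{(t,[x:z:w])\in\PP^1\times\PP^{2a}\ :\ G(t)\,g=F(t)\,w\}.$$
This is a $\PP^{2a-1}$-bundle over $\PP^1$. Let $L_\ell=H_\ell\cup L_{0,\ell}$ be the hypersurface defined by the equations of \S\ref{seclocal}. The coordinates $x,z$ all vanish only at the points $p_\nu=(t_\nu,[0:0:1])$. There the projection to $\PP^{2a}$ is \'etale, so that the singularity is the one studied above. The divisors $\{x_i=0\}$ are linearly equivalent and $\sum\zeta^i=0$, so $e$ is a global cocycle in $M^1_2(X_\ell,L_\ell)$.

\emph{First step: the constituents of $\A$.} The torus $T$ acts on $\C^{2a}$ and preserves $L$. Its orbits in $L$ are $T$ itself and coordinate tori, and their stabilizers are connected. So every constituent of $\A$ on $\C^{2a}$, other than $\II$, is a shifted constant sheaf on a coordinate subspace. The same holds for the projectivized pair $(\PP^{2a-1},\PP L)$.

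Consider $\theta=[x:z]:X_\ell\setminus\{p_1,\ldots,p_\ell\}\to\PP^{2a-1}$. It is smooth away from $\{F=w=0\}$. Along that locus, the image of its differential is the tangent space of the hyperplane $\{g=0\}$. This hyperplane is transversal to all coordinate tori, and is tangent to the open orbit of $\PP L_0$ only at $[1:\cdots:1]$. So $\theta$ is transversal to the $T$-orbits in $\PP L$, except at $\ell$ points $q_\nu$ which do not lie on $H_\ell$. Where transversality holds, the map $(u,x)\mapsto u\cdot\theta(x)$, for $u\in T$, is smooth. Thus, away from the $p_\nu$ and $q_\nu$, the complex $\A$ of $(X_\ell,L_\ell)$ is the pull-back of that of $(\PP^{2a-1},\PP L)$.

The closure of the preimage of a non-empty coordinate subspace is a projective bundle over $\PP^1$, since $g$ does not vanish identically on that subspace. Its Betti numbers do not depend on $\ell$. We conclude that
\begin{equation}\label{eqdecomp}
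\A=\II_\ell\oplus\mathcal C\oplus\mathcal V.
\end{equation}
Here $\II_\ell\subset\A_1$ is the shifted intersection complex of $L_{0,\ell}$, the dimension $b$ of $H^\bullet(X_\ell,\mathcal C)$ is independent of $\ell$, and $\mathcal V$ is supported at the $p_\nu$ and $q_\nu$ in degree $2a$.

\emph{Second step: many global classes.} The variety $L_{0,\ell}$ contains the linear spaces $\Lambda_\nu=\{t=t_\nu,\ x=z\}$, of codimension $a-1$. Choose a resolution of singularities of $L_{0,\ell}$ which agrees with $\rho$ near the $p_\nu$. Project the class of the strict transform of $\Lambda_\nu$ to intersection cohomology by the decomposition theorem. This gives a class
$$y_\nu\in H^{2a-1}(X_\ell,\II_\ell)\subset M^{2a-1}_{2a}.$$
Its germ at $p_\mu$ is zero for $\mu\neq\nu$. The chart of $\widehat L_0$ attached to the diagonal chain is $\C^a\times(\C^*)^{a-1}$, with coordinates the $x_i$ and the $x_i/z_i$, whose product is $1$. The strict transform of $\{x=z\}$ lies in this chart and is given by $x_i/z_i=1$. It meets $\Delta$ transversally in one point. As $\rho$ is small, the germ of $y_\nu$ at $p_\nu$ is a generator of $Y$.

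\emph{Third step: comparison with another structure.} Let $m'$ be as in the theorem, and let $f:(M,m)\to(M,m')$ be a weight-preserving $A_\infty$-quasi-isomorphism. Put $e'=f_1(e)$. For $s\geq2$ we have $f_s(e,\ldots,e)\in M^1_{2s}=0$. The identities satisfied by $f$ then give $m'_s(e',\ldots,e')=0$ for all $s$. So the formulas \eqref{eqtwist} still apply, and $F_eD_e=D'_{e'}F_e$.

We impose two conditions on a linear combination $y$ of $y_1,\ldots,y_\ell$:
\begin{itemize}
\item the component of $D_ey$ in $H^{2a}(X_\ell,\mathcal C)$ vanishes;
\item the components of $F_ey$ of weight $>2a$ vanish, that is, $F_ey=f_1(y)$.
\end{itemize}
By \eqref{eqdecomp}, the part of $M^{2a-1}$ of weight $>2a$ lies in $H^{2a-1}(X_\ell,\mathcal C)$. So these are at most $b$ linear conditions. If $\ell>b$, they have a solution $y\neq0$.

Put $v=D_ey$. It has no component in $\II_\ell$, since $D_e$ changes the parity of $k$. It has none at the $q_\nu$, since $e$ vanishes near these points and $\partial y$ lies in $H^\bullet(X_\ell)$. By Proposition \ref{proplocal}, applied at the $p_\nu$, the element $v$ is non-zero and lies in $M^{2a}_{4a}$. It is a cocycle because $D_e^2=0$, and it is not a coboundary because $M^{2a-1}_{4a}=0$. Hence $f_1(v)\neq0$. Since $M^{2a}$ has no weights above $4a$, we have
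$$f_1(v)=F_eD_ey=D'_{e'}F_ey=D'_{e'}f_1(y).$$
Taking components of weight $4a$ gives $m'_{a+1}(e',\ldots,e',f_1(y))=f_1(v)\neq0$.

For $d>2a$ we take the product of $(X_\ell,L_\ell)$ with $\PP^{d-2a}$. This tensors the model with $H^\bullet(\PP^{d-2a})$. The part of degree $2a-1$ and weight $>2a$ still has dimension bounded independently of $\ell$, and the third step applies without change. \qed

\subsection{Proof of Theorem \ref{optimal}(2)}

Suppose that $F$ exists. Let $X$ be the Grassmannian of planes in $\C^4$, with hyperplane class $h$, and let $L$ be a Schubert divisor. Then $X\setminus L\cong\C^4$. The divisor $L$ has one singular point $o$, which is the origin of a chart of $2\times2$ matrices in which $L=\{\det=0\}$. Choose $\sigma\in H^4(X)$ which is not a multiple of $h^2$. The image of $\sigma$ under $F(X,\varnothing)\to F(X,L)$ is a coboundary $dy$.

Let $(Z,D)$ be a normal crossing pair with a morphism to $(X,L)$. The weight $4$ component of the image of $y$ lies in $M^3_4(Z,D)=\bigoplus H^2(D_i)(-1)$, and these elements are compatible with pull-back. By \cite[\S4.4]{Dup}, the pull-back of a family $(\alpha_i)$ has on a divisor $C$ the component $\sum\mu_i\,\alpha_i|_C$, where $\mu_i$ is the multiplicity of $C$ in the pull-back of $D_i$.

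The blow-up $\td X$ of $o$ is a normal crossing pair. Its boundary consists of $E\cong\PP^3$ and of the strict transform $\td L$, which meet in a smooth quadric $Q$. Let $(\alpha_E,\alpha_L)$ be the element obtained from $y$. Consider the three maps
$$(s,t)\mapsto\begin{pmatrix}s&0\\0&t\end{pmatrix},\qquad\begin{pmatrix}s&t\\0&s^2\end{pmatrix},\qquad\begin{pmatrix}s&0\\t&s^2\end{pmatrix}.$$
After blowing up $\PP^2$ at infinity, each of them extends to a morphism from a projective normal crossing pair $(Z,D)$ to $(X,L)$. We may assume that it lifts to a morphism to $\td X$ from the blow-up of $Z$ at $(0,0)$. Let $C$ be the exceptional curve of this last blow-up. The component of $y$ on $C$ is zero, because $C$ is contracted to a point of $Z$.

We now compute this component through $\td X$. For the first map, $C$ goes isomorphically onto a line of $E$, with $\mu_E=1$ and $\mu_L=0$. Hence $\alpha_E=0$. For the two other maps, $C$ goes onto lines in the two rulings of $Q$, with $\mu_E=\mu_L=1$. Hence $\alpha_L|_Q=0$. Since $\td L$ is a $\PP^1$-bundle over $Q$ with section $E\cap\td L$, it follows that $\alpha_L$ is a multiple of $h$. So the pull-back of $\sigma$, which equals $d(\alpha_E,\alpha_L)$, is a multiple of $h\cdot[\td L]=h^2$. This contradicts the choice of $\sigma$. \qed

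\begin{thebibliography}{GKZ94}

\bibitem[BB93]{BB} A. Beilinson and J. Bernstein. A proof of Jantzen conjectures. {\em Adv. Soviet Math.}, 16(1):1--50, 1993.

\bibitem[Ber14]{Ber} A. Berglund. Homological perturbation theory for algebras over operads. {\em Algebr. Geom. Topol.}, 14:2511--2548, 2014.

\bibitem[Bib16]{Bib} C. Bibby. Cohomology of abelian arrangements. {\em Proc. Amer. Math. Soc.}, 144:3093--3104, 2016.

\bibitem[Bon10]{Bon} M. Bondarko. Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general). {\em J. K-Theory}, 6:387--504, 2010.

\bibitem[Bra07]{Bra} T. Braden. Koszul duality for toric varieties. {\em Trans. Amer. Math. Soc.}, 359:385--415, 2007.

\bibitem[CG08]{CG} X. Z. Cheng and E. Getzler. Transferring homotopy commutative algebraic structures. {\em J. Pure Appl. Algebra}, 212:2535--2542, 2008.

\bibitem[CH26]{CH} J. Cirici and G. Horel. On the $\ell$-adic homotopy type of configuration spaces. Preprint, arXiv:2606.31949, 2026.

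\bibitem[CLW20]{CLW} J. Chen, Z. L\"u and J. Wu. Cohomology ring of manifold arrangements. Preprint, arXiv:2002.02666, 2020.

\bibitem[CM12]{CM} J. I. Cogolludo-Agust\'in and D. Matei. Cohomology algebra of plane curves, weak combinatorial type, and formality. {\em Trans. Amer. Math. Soc.}, 364:5765--5790, 2012.

\bibitem[Del71]{Del} P. Deligne. Th\'eorie de Hodge. II. {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[Dup15]{Dup} C. Dupont. The Orlik--Solomon model for hypersurface arrangements. {\em Ann. Inst. Fourier}, 65(6):2507--2545, 2015.

\bibitem[GKZ94]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky. {\em Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[GS96]{GS} H. Gillet and C. Soul\'e. Descent, motives and $K$-theory. {\em J. Reine Angew. Math.}, 478:127--176, 1996.

\bibitem[Loo93]{Loo} E. Looijenga. Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$. {\em Contemp. Math.}, 150:205--228, 1993.

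\bibitem[LV12]{LV} J.-L. Loday and B. Vallette. {\em Algebraic operads}. Springer, 2012.

\bibitem[Mor78]{Mor} J. W. Morgan. The algebraic topology of smooth algebraic varieties. {\em Publ. Math. IH\'ES}, 48:137--204, 1978.

\bibitem[Nav87]{Nav} V. Navarro Aznar. Sur la th\'eorie de Hodge--Deligne. {\em Invent. Math.}, 90:11--76, 1987.

\bibitem[Ros61]{Ros} M. Rosenlicht. On quotient varieties and the affine embedding of certain homogeneous spaces. {\em Trans. Amer. Math. Soc.}, 101:211--223, 1961.

\bibitem[Sai90]{Sai} M. Saito. Mixed Hodge modules. {\em Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem[Ste77]{Ste} J. H. M. Steenbrink. Mixed Hodge structure on the vanishing cohomology. In {\em Real and complex singularities (Oslo, 1976)}, pages 525--563. Sijthoff and Noordhoff, 1977.

\bibitem[Sul77]{Sul} D. Sullivan. Infinitesimal computations in topology. {\em Publ. Math. IH\'ES}, 47:269--331, 1977.

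\bibitem[Zak22]{Zak} A. Zakharov. Rational homotopy type of complements of submanifold arrangements. Preprint, arXiv:2211.05033, 2022.

\end{thebibliography}

\end{document}
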